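\documentclass[10pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Oo}{\mathcal O}
\newcommand{\p}{\partial}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\DIV}{div}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{hyp}{Assumptions}
\theoremstyle{definition}
\newtheorem*{nota}{Notation}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{ex}{Example}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of semi-classical instability]{A short proof of
instability for semi-classical Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the instability theorem of R.~Carles for
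semi-classical defocusing Schr\"odinger equations, with or without
harmonic potential. The size of the perturbation is treated as an
additional space variable. The theorem then follows from one energy
estimate and one integration by parts, and no approximate solution is
needed. The argument also determines the order of magnitude of the
distance between the two solutions on a fixed time interval.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $u^h$ solve the cubic equation
\begin{equation*}
ih\p_t u^h+\frac{h^2}{2}\Delta u^h=|u^h|^2u^h
\quad;\quad u^h(0,x)=a_0(x)\,,
\end{equation*}
with $a_0\in\Sch(\R^n)$ nonzero, and let $v^h$ be the solution issued
from $(1+\delta^h)a_0$, where $\delta^h=h^{1-1/N}$ and $N\ge2$. As
$h\to0$, the two data merge. Yet $u^h$ and $v^h$ are at distance of
order one in $L^2$ at time $h^{1/N}$. This was proved by R.~Carles
\cite{CaARMA}, after the works of G.~Lebeau \cite{Lebeau} on wave
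equations, and \cite{CCT,BZ} on Schr\"odinger equations. For large
$N$, the Laplacian has acted long before the two solutions separate,
so it cannot be discarded. The purpose of this note is to give a
simpler proof of this result, in the general setting of
\cite{CaARMA}:
\begin{equation}\label{eq:nls}
\begin{aligned}
ih\p_t u^h+\frac{h^2}{2}\Delta u^h
&=\omega^2\frac{|x|^2}{2}u^h+f\big(|u^h|^2\big)u^h
\quad;\quad u^h_{\mid t=0}=a_0e^{i\phi_0/h}\,,\\
ih\p_t v^h+\frac{h^2}{2}\Delta v^h
&=\omega^2\frac{|x|^2}{2}v^h+f\big(|v^h|^2\big)v^h
\quad;\quad v^h_{\mid t=0}=\widetilde a_0^he^{i\phi_0/h}\,.
\end{aligned}
\end{equation}

\begin{hyp}
We fix $n\ge1$, $\omega\ge0$, and $f\in C^\infty([0,\infty[;\R)$ such
that $f(0)=0$ and $f'>0$. We also fix $a_0\in\Sch(\R^n)$, and
$\phi_0\in C^\infty(\R^n;\R)$ whose gradient lies in
$H^\infty=\bigcap_kH^k$. The amplitude $\widetilde a_0^h$ belongs to
$\Sch(\R^n)$.
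\end{hyp}

\begin{nota}
The parameter $h$ tends to zero in $]0,1]$, or in any given subset of
$]0,1]$ accumulating at zero. For positive families,
$\alpha^h\ll\beta^h$ means $\alpha^h/\beta^h\to0$, and
$\alpha^h\lesssim\beta^h$ means that $\alpha^h/\beta^h$ is bounded for
small $h$. Solutions are understood in
$C([0,T];L^2)\cap L^\infty([0,T]\times\R^n)$. They are unique in this
class, and those we construct are smooth.
\end{nota}

\begin{theo}\label{theo:main}
Suppose that for some $h\ll\delta^h\ll1$,
\begin{equation}\label{eq:pert}
\big\|\widetilde a_0^h-a_0\big\|_{H^{n+5}}\lesssim\delta^h
\quad;\quad
\big\|\RE\big((\widetilde a_0^h-a_0)\overline{a_0}\big)\big\|_{L^\infty}
\gtrsim\delta^h\,.
\end{equation}
Then for small $h$, $u^h$ and $v^h$ exist on an interval $[0,T]$
independent of $h$. For every family $t^h\in\,]0,T]$ with
$t^h\delta^h\gtrsim h$, for instance $t^h=h/\delta^h\ll1$, we have
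\begin{equation*}
\big\|u^h(t^h)-v^h(t^h)\big\|_{L^2}\gtrsim1
\quad\text{and}\quad
\frac{\|u^h-v^h\|_{L^\infty([0,t^h];L^2)}}{\|u^h(0)-v^h(0)\|_{L^2}}
\to+\infty\,.
\end{equation*}
\end{theo}

This is \cite[Theorem~1.2]{CaARMA}, where it is assumed in addition
that $\delta^h\gg h^{1-1/N}$ for some $N$, and that the perturbation
is of size $\delta^h$ in every Sobolev space.

\begin{rema}
In \cite{CaARMA}, the second condition in \eqref{eq:pert} is written
as the non-vanishing of a $\limsup$. In other words, it is assumed
along some sequence $h\to0$. Theorem~\ref{theo:main} gives the
conclusion along every such sequence, and this is how the original
statement must be read. Indeed, its hypotheses allow
$\widetilde a_0^h=e^{i\delta^h}a_0$ for the other values of $h$, and
then $v^h=e^{i\delta^h}u^h$.
\end{rema}

The theorem is an immediate consequence of the following estimate, in
which no relation between $h$ and $\delta$ is imposed.

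\begin{prop}\label{prop:dist}
Let $M,\kappa>0$. There exist $T,\delta_0\in\,]0,1]$ and $c,C>0$ with
the following property. If $0<h\le1$, $0<\delta\le\delta_0$ and
\begin{equation}\label{eq:pert2}
\big\|\widetilde a_0^h-a_0\big\|_{H^{n+5}}\le M\delta
\quad;\quad
\big\|\RE\big((\widetilde a_0^h-a_0)\overline{a_0}\big)\big\|_{L^\infty}
\ge\kappa\delta\,,
\end{equation}
then $u^h$ and $v^h$ exist on $[0,T]$, and for all $t\in[0,T]$,
\begin{equation}\label{eq:dist}
c\min\Big(1,\frac{t\delta}{h}\Big)-C\delta
\le\big\|u^h(t)-v^h(t)\big\|_{L^2}
\le C\min\Big(1,\frac{t\delta}{h}\Big)+C\delta\,.
\end{equation}
\end{prop}

\begin{ex}
In Theorem~\ref{theo:main}, the condition on $t^h$ is also necessary:
if $t^h\delta^h\ll h$, then $\|u^h(t^h)-v^h(t^h)\|_{L^2}\to0$.
\end{ex}

\begin{ex}
Take $\widetilde a_0^h=a_0+ha_1$, with $a_1\in\Sch(\R^n)$ and
$\RE(\overline{a_0}a_1)\not\equiv0$. For small $h$, the distance at
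time $t\le T$ lies between $ct-Ch$ and $C(t+h)$. This gives
\cite[Proposition~1.3]{CaARMA}, which is proved there separately, by
means of a corrector.
\end{ex}

We now compare the two proofs. The one in \cite{CaARMA}, also
presented in \cite[\S5]{CaSurvey}, first solves the quasilinear
phase--amplitude system of E.~Grenier \cite{Grenier}. It then solves
the limiting Euler system, and estimates the difference between the
two. Next, the Euler solution is expanded in powers of $t$, with the
help of Borel's lemma. Finally, the expansions attached to $u^h$ and
$v^h$ are compared by induction, up to an order which grows with $N$.
Thus each of the two phases is computed up to $o(h)$.

Of these steps we keep only the \emph{a priori} estimate in the first
one. We never compute either phase: their difference is read off from
the mean value theorem, applied in an additional variable. Moreover,
existence is obtained by Picard iteration, without quasilinear theory.

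The ingredients have the following origins. The energy estimate is due
to Grenier \cite{Grenier}. We use it in the viscous form introduced by
C.~Besse, R.~Carles and F.~M\'ehats \cite{BCM} for numerical purposes,
and we prove it in full. The harmonic potential is removed by the
transform of \cite{Niederer}, exactly as in \cite{CaARMA}. Turning a
parameter into a variable is a classical device for ordinary
differential equations, and our integration by parts is that of the
non-stationary phase lemma. What is new is that these two elementary
tools replace all the approximation steps.

Section~\ref{sec:red} explains the mechanism and reduces
\eqref{eq:nls} to a single equation. The energy estimate occupies
Section~\ref{sec:wkb}. Proposition~\ref{prop:dist} and
Theorem~\ref{theo:main} are deduced in Section~\ref{sec:proof}.

\section{Instability: mechanism and reductions}
\label{sec:red}

\subsection{A formal computation}
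This paragraph is only a motivation. Without the Laplacian and the
potential, the solution with initial amplitude $a_0+yb$, $y\in\R$, is
\begin{equation*}
(a_0+yb)e^{i\varphi/h}\,,\quad\text{where }
\varphi=\phi_0-tf\big(|a_0+yb|^2\big)\,.
\end{equation*}
Between $y=0$ and $y=\delta$, the phase $\varphi$ changes by about
$t\delta g$, with
\begin{equation}\label{eq:g}
g=-2f'\big(|a_0|^2\big)\RE(\overline{a_0}b)\,.
\end{equation}
This becomes visible when $t\delta\gtrsim h$. The explicit formula is
not needed to reach this conclusion. It is enough that $\varphi$ is
regular in $(t,y)$ uniformly in $h$, does not depend on $y$ at $t=0$,
and satisfies $\p_t\p_y\varphi=g$ at $t=y=0$. We shall see that these
three properties hold for the complete equation.

\subsection{Removing the harmonic potential}
\label{sec:lens}
Let $\ell(t)=\sqrt{1+\omega^2t^2}$ and
$\sigma(t)=\int_0^t\ell^{-2}$. To a function $u$, associate
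\begin{equation}\label{eq:lens}
U(t,x)=\ell^{-n/2}\exp\Big(i\frac{\dot\ell}{\ell}\frac{|x|^2}{2h}\Big)
\,u\Big(\sigma(t),\frac x\ell\Big)\,.
\end{equation}
Since $\ddot\ell=\omega^2\ell^{-3}$, the chain rule shows that $u$
solves the equation in \eqref{eq:nls} if and only if
\begin{equation}\label{eq:F}
ih\p_tU+\frac{h^2}{2}\Delta U=F\big(t,|U|^2\big)U\,,
\quad\text{where }F(t,r)=\ell^{-2}f(\ell^nr)\,.
\end{equation}
The function $F$ is smooth, $F(t,0)=0$, $F(0,\cdot)=f$, and
$F':=\p_rF>0$. The transform \eqref{eq:lens} preserves initial data,
$L^2$ distances and our class of solutions. Moreover,
$t/(1+\omega^2)\le\sigma(t)\le t$ on $[0,1]$. It is therefore enough to
prove Proposition~\ref{prop:dist} when $u^h$ and $v^h$ solve
\eqref{eq:F}, and we assume this from now on.

By Duhamel's formula, the difference $d$ of two bounded solutions of
\eqref{eq:F} with the same datum satisfies
$\|d(t)\|_{L^2}\le C_h\int_0^t\|d\|_{L^2}$. This gives the announced
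uniqueness.

\subsection{The perturbation as a space variable}
\label{sec:y}
Set $s=n+5$. Assume \eqref{eq:pert2} with $0<\delta\le1$, and let
$b=(\widetilde a_0^h-a_0)/\sin\delta$. Then $b\in\Sch(\R^n)$, and
\begin{equation}\label{eq:b}
\|b\|_{H^s}\le2M\quad;\quad
\|\RE(\overline{a_0}b)\|_{L^\infty}\ge\kappa\,.
\end{equation}
Let $\Omega=\R^n_x\times(\R/2\pi\Z)_y$. The operators $\nabla$, $\DIV$
and $\Delta$ always act on $x$ alone, whereas $H^k(\Omega)$ counts
derivatives in both $x$ and $y$. We look for $w(t,x,y)$ such that
\begin{equation}\label{eq:w}
ih\p_tw+\frac{h^2}{2}\Delta w=F\big(t,|w|^2\big)w
\quad;\quad w_{\mid t=0}=(a_0+b\sin y)e^{i\phi_0/h}\,.
\end{equation}
A smooth solution contains both functions under study:
\begin{equation*}
u^h=w_{\mid y=0}\quad;\quad v^h=w_{\mid y=\delta}\,.
\end{equation*}
Below, the positive constants $c$ and $C$, and those implied by $\Oo$,
depend only on $n$, $\omega$, $f$, $a_0$, $\phi_0$, $M$ and $\kappa$.
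In particular they do not depend on $h$, $\delta$ or $b$.

\section{WKB analysis with a parameter}
\label{sec:wkb}

\begin{prop}\label{prop:wkb}
There exist $T_0\in\,]0,1]$ and $K>0$ such that for all $h\in\,]0,1]$
and all $b\in\Sch(\R^n)$ with $\|b\|_{H^s}\le2M$, \eqref{eq:w} has a
solution $w=ae^{i\varphi/h}$ on $[0,T_0]$ of the following form. The
phase $\varphi$ is real, $\varphi_{\mid t=0}=\phi_0$, and the functions
$a$ and $V=\nabla\varphi$ belong to
$C^\infty([0,T_0];H^\infty(\Omega))$. They satisfy
\begin{align}
&\p_t\varphi+\tfrac12|V|^2+F\big(t,|a|^2\big)=h^2\DIV V\,,
\label{eq:phi}\\
&\p_ta+V\cdot\nabla a+\big(\tfrac12+ih\big)a\DIV V
=\tfrac{ih}{2}\Delta a\,,\label{eq:a}\\
&\p_tV+V\cdot\nabla V+2F'\big(t,|a|^2\big)\RE(\overline a\nabla a)
=h^2\Delta V\,,\label{eq:V}
\end{align}
and $\|(a,V)(t)\|_{H^s(\Omega)}\le K$ for $0\le t\le T_0$.
\end{prop}

\subsection{Construction for fixed $h$}
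Complete \eqref{eq:w} with the equation, for $V$ with values in $\R^n$,
\begin{equation}\label{eq:burgers}
\p_tV=h^2\Delta V-\nabla\Big(\tfrac12|V|^2+F\big(t,|w|^2\big)\Big)
\quad;\quad V_{\mid t=0}=\nabla\phi_0\,.
\end{equation}
The system for $Z=(w,V)$ is semilinear, which is the reason for the
viscosity. Its data belong to $H^\infty(\Omega)$, and it is solved in
the usual way, as follows.

Let $k>(n+1)/2$ be an integer. On $H^k(\Omega)$, the operators
$e^{iht\Delta/2}$ and $e^{h^2t\Delta}$ have norm at most $1$, and
$\nabla e^{h^2t\Delta}$ has norm at most $h^{-1}t^{-1/2}$. If $G$ is
smooth and $G(t,0)=0$, then for bounded $t$, the map $Z\mapsto G(t,Z)$
is Lipschitz on bounded subsets of $H^k$, and it obeys Moser's
inequality
\begin{equation*}
\|G(t,Z)\|_{H^k}\le C_k\big(\|Z\|_{L^\infty}\big)
\big(1+\|Z\|_{H^k}\big)
\end{equation*}
(see \cite[Chap.~13, \S3]{Taylor}). Picard iteration in Duhamel's
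formula gives a unique maximal solution $Z\in C([0,T^*[;H^k)$. By the
same formula, $1+\|Z\|_{H^k}$ at most doubles on time intervals whose
length depends only on $h$, $k$ and on bounds for $t$ and
$\|Z\|_{L^\infty}$. Hence $T^*$ can be finite only if
$\|Z\|_{L^\infty}$ is unbounded on $[0,T^*[$. In particular $T^*$ does
not depend on $k$, and $Z\in C^\infty([0,T^*[;H^\infty(\Omega))$.

Each $\p_{x_j}V_l-\p_{x_l}V_j$ solves the heat equation with zero
datum, so it vanishes. Thus $\Delta V=\nabla\DIV V$ and
$\frac12\nabla|V|^2=V\cdot\nabla V$. Define
\begin{equation*}
\varphi=\phi_0+\int_0^t\Big(h^2\DIV V-\tfrac12|V|^2
-F\big(\tau,|w|^2\big)\Big)d\tau
\quad;\quad a=we^{-i\varphi/h}\,.
\end{equation*}
Then $|a|=|w|$, so \eqref{eq:phi} holds, and \eqref{eq:burgers} gives
both $\nabla\varphi=V$ and \eqref{eq:V}. The derivatives of $\varphi$
of positive order are bounded on compact time intervals, so $a$ has
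the same regularity as $w$. Inserting $w=ae^{i\varphi/h}$ in
\eqref{eq:w} and using \eqref{eq:phi}, we obtain \eqref{eq:a}.

\subsection{Uniform estimate}
Let $K_0\ge1$ bound the initial values of $\|(a,V)\|_{H^s}$ and
$\|a\|_{L^\infty}$, for all admissible $b$. Choose $\mu\in\,]0,1]$ with
\begin{equation*}
\mu\le\frac{1}{4F'(t,r)}\le\frac1\mu
\quad\text{for }0\le t\le1\text{ and }0\le r\le(2K_0)^2\,,
\end{equation*}
and set $K=2K_0/\mu$. We work on an interval $[0,t_1]$, with
$t_1\le1$ and $t_1<T^*$, on which
\begin{equation}\label{eq:boot}
\|a\|_{L^\infty}\le2K_0\quad;\quad\|(a,V)\|_{H^s}\le K\,.
\end{equation}
Since $s>4+(n+1)/2$, Sobolev embedding and
\eqref{eq:a}--\eqref{eq:V} yield
\begin{equation}\label{eq:sob}
\|(a,V)\|_{W^{4,\infty}(\Omega)}
+\|\p_t(a,V)\|_{W^{2,\infty}(\Omega)}+\|\p_ta\|_{H^1(\Omega)}\le C\,.
\end{equation}
The weight $m=1/(4F'(t,|a|^2))$ thus takes its values in
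$[\mu,1/\mu]$, and $|\p_tm|+|\nabla m|\le C$.

Let $\p^\alpha$ be a derivative in $(x,y)$ of order at most $s$. The
functions $A=\p^\alpha a$ and $W=\p^\alpha V$ satisfy
\begin{align*}
\p_tA+V\cdot\nabla A+\big(\tfrac12+ih\big)a\DIV W
&=\tfrac{ih}{2}\Delta A+R_1\,,\\
\p_tW+V\cdot\nabla W+\tfrac{1}{2m}\RE(\overline a\nabla A)
&=h^2\Delta W+R_2\,.
\end{align*}
By Leibniz's rule, each term of $R_1$ and $R_2$ is a bounded
coefficient times a product of derivatives of $(a,V)$, each of order
at most $s$, and of total order at most $s+1$. Estimate a factor of
highest order in $L^2$. The other factors have order at most
$(s+1)/2<s-(n+1)/2$, so they are bounded. Hence
$\|R_1\|_{L^2}+\|R_2\|_{L^2}\le C$.

Take the real $L^2(\Omega)$ scalar products of the two equations with
$2A$ and $2mW$, respectively. The term $\frac{ih}2\Delta A$ contributes
nothing. The transport terms contribute $\Oo(1)$ after an integration
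by parts, and so does the term containing $\p_tm$. Therefore
\begin{align*}
\frac{d}{dt}\int\big(|A|^2+m|W|^2\big)
={}&-\int\Big(\RE(\overline aA)\DIV W
+W\cdot\RE(\overline a\nabla A)\Big)\\
&+2h\int\IM(a\overline A)\DIV W+2h^2\int mW\cdot\Delta W+\Oo(1)\,.
\end{align*}
Integrating by parts, the first line on the right equals
$\int W\cdot\RE(A\nabla\overline a)=\Oo(1)$; this is Grenier's
cancellation. Integrating by parts in the viscous term, we bound the
second line from above by
\begin{equation*}
Ch\|\nabla W\|_{L^2}-2\mu h^2\|\nabla W\|_{L^2}^2+C\le C'\,,
\end{equation*}
with $C'$ independent of $h$. Sum over $\alpha$ and integrate in time.
Together with \eqref{eq:sob}, this gives, on $[0,t_1]$,
\begin{equation*}
\|a(t)\|_{L^\infty}\le K_0+Ct\quad;\quad
\|(a,V)(t)\|_{H^s}^2\le\frac{K_0^2}{\mu^2}+Ct=\frac{K^2}{4}+Ct\,.
\end{equation*}
For $t\le T_0$, with $T_0$ small and independent of $h$ and $b$, both
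inequalities in \eqref{eq:boot} are thus strict. By continuity,
\eqref{eq:boot} holds on $[0,T_0]\cap[0,T^*[$. Since $|w|=|a|$, the
norm $\|Z\|_{L^\infty}$ is bounded there, so $T^*>T_0$. This proves
Proposition~\ref{prop:wkb}, and \eqref{eq:sob} holds on $[0,T_0]$.
\qed

\section{Proof of Proposition~\ref{prop:dist} and
Theorem~\ref{theo:main}}
\label{sec:proof}

Estimate \eqref{eq:dist} is clear at $t=0$. Fix $0<t\le T_0$, and set
$\lambda=t\delta/h$. Let $b$ be as in Section~\ref{sec:y}, and define
$g$ by \eqref{eq:g}. Norms are now taken on $\R^n$.

\subsection{The phase shift}
By \eqref{eq:phi} and \eqref{eq:sob}, the function $\p_y\p_t\varphi$
and its first derivatives in $(t,x,y)$ are bounded by $C$. At $t=0$,
$V$ does not depend on $y$ and $a=a_0+b\sin y$, so \eqref{eq:phi} gives
$\p_y\p_t\varphi(0,x,0)=g(x)$. Since $\varphi_{\mid t=0}$ does not
depend on $y$ either,
\begin{equation*}
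\theta(x):=\frac{\varphi(t,x,\delta)-\varphi(t,x,0)}{t\delta}
=\frac{1}{t\delta}\int_0^t\!\!\int_0^\delta
\p_y\p_t\varphi(\tau,x,y)\,dy\,d\tau\,.
\end{equation*}
Consequently,
\begin{equation}\label{eq:theta}
|\theta|+|\nabla\theta|\le C\quad;\quad|\theta-g|\le C(t+\delta)\,.
\end{equation}
Let $z=e^{i\lambda\theta}-1$, so that $|z|\le C\min(1,\lambda)$. We have
\begin{equation*}
|v^h(t,x)-u^h(t,x)|
=\Big|a(t,x,0)z+\big(a(t,x,\delta)-a(t,x,0)\big)e^{i\lambda\theta}\Big|\,.
\end{equation*}
The derivatives $\p_ta$ and $\p_ya$ are bounded in
$H^1(\Omega)\subset L^\infty_yL^2_x$. Hence, in $L^2$,
$a(t,\cdot,0)=a_0+\Oo(t)$ and
$a(t,\cdot,\delta)-a(t,\cdot,0)=\Oo(\delta)$. It follows that
\begin{equation}\label{eq:diff}
\big\|u^h(t)-v^h(t)\big\|_{L^2}
=\|a_0z\|_{L^2}+\Oo\big(t\min(1,\lambda)+\delta\big)\,.
\end{equation}
This already gives the upper bound in \eqref{eq:dist}.

\subsection{The lower bound}
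From \eqref{eq:b} and $f'>0$, we have
\begin{equation*}
|g|\le C|a_0|\quad;\quad|\nabla g|\le C\quad;\quad
\|g\|_{L^\infty}\ge c\,.
\end{equation*}
By the first two bounds, the vector field $X(x)=g(x)^3x$ satisfies
\begin{equation*}
|X|+|\DIV X|\le C(1+|x|)|a_0|^2\,.
\end{equation*}
By the last two, $|g|\ge c/2$ on a ball of fixed radius, so that, with
a new constant $c$,
\begin{equation*}
\int g\DIV X=-\frac14\int x\cdot\nabla(g^4)=\frac n4\int g^4\ge c\,.
\end{equation*}
In view of \eqref{eq:theta}, $\int\theta\DIV X\ge c/2$ as soon as
$t+\delta$ is smaller than a fixed constant. Now multiply the identity
\begin{equation*}
\nabla\theta=\frac{1}{i\lambda}\nabla z-z\nabla\theta
\end{equation*}
by $X$, and integrate by parts. Since $(1+|x|)a_0\in L^2$, the
Cauchy--Schwarz inequality yields
\begin{equation*}
\frac c2\le\int\theta\DIV X
=\int z\Big(\frac{1}{i\lambda}\DIV X+X\cdot\nabla\theta\Big)
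\le C\Big(1+\frac1\lambda\Big)\|a_0z\|_{L^2}\,.
\end{equation*}
Thus $\|a_0z\|_{L^2}\ge c\min(1,\lambda)$, for every value of
$\lambda>0$. For small $t$, this absorbs the term
$\Oo(t\min(1,\lambda))$ in \eqref{eq:diff}. Choosing $T$ and
$\delta_0$ small enough, we obtain the lower bound in \eqref{eq:dist},
and Proposition~\ref{prop:dist} is proved. \qed

\subsection{Conclusion}
Under the assumptions of Theorem~\ref{theo:main}, there are
$M,\kappa>0$ such that \eqref{eq:pert2} holds with $\delta=\delta^h$
for all small $h$. If $t^h\le T$ and $t^h\delta^h\gtrsim h$, the left
hand side of \eqref{eq:dist} at $t=t^h$ stays above a positive constant
for small $h$, because $\delta^h\to0$. Since
$0<\|u^h(0)-v^h(0)\|_{L^2}\le M\delta^h$, the quotient in
Theorem~\ref{theo:main} is $\gtrsim1/\delta^h$, and it tends to
infinity. \qed

\begin{thebibliography}{9}

\bibitem{BCM}
C.~Besse, R.~Carles, and F.~M\'ehats, \emph{An asymptotic preserving
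scheme based on a new formulation for NLS in the semiclassical limit},
Multiscale Model. Simul. \textbf{11} (2013), 1228--1260;
arXiv:1211.3391.

\bibitem{BZ}
N.~Burq and M.~Zworski, \emph{Instability for the semiclassical
non-linear Schr\"odinger equation}, Comm. Math. Phys. \textbf{260}
(2005), 45--58.

\bibitem{CaARMA}
R.~Carles, \emph{Geometric optics and instability for semi-classical
Schr\"odinger equations}, Arch. Ration. Mech. Anal. \textbf{183}
(2007), 525--553. Statements are numbered as in arXiv:math/0505468.

\bibitem{CaSurvey}
R.~Carles, \emph{WKB analysis for the nonlinear Schr\"odinger equation
and instability results}, arXiv:math/0702318.

\bibitem{CCT}
M.~Christ, J.~Colliander, and T.~Tao, \emph{Ill-posedness for nonlinear
Schr\"odinger and wave equations}, arXiv:math/0311048.

\bibitem{Grenier}
E.~Grenier, \emph{Semiclassical limit of the nonlinear Schr\"odinger
equation in small time}, Proc. Amer. Math. Soc. \textbf{126} (1998),
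523--530.

\bibitem{Lebeau}
G.~Lebeau, \emph{Non linear optic and supercritical wave equation},
Bull. Soc. Roy. Sci. Li\`ege \textbf{70} (2001), 267--306.

\bibitem{Niederer}
U.~Niederer, \emph{The maximal kinematical invariance group of the
harmonic oscillator}, Helv. Phys. Acta \textbf{46} (1973), 191--200.

\bibitem{Taylor}
M.~E. Taylor, \emph{Partial differential equations III: Nonlinear
equations}, Applied Mathematical Sciences, vol.~117, Springer, New
York, 1996.

\end{thebibliography}

\end{document}
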